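\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}_A}
\newcommand{\Le}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\ve}{\mathbf{x}}
\newcommand{\vex}{\tilde{\mathbf{x}}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\al}{\alpha}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Khintchine's theorem for hyperplanes]
{An elementary proof of the Khintchine-type theorem for hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ghosh's convergence theorem for affine
hyperplanes. Quantitative non-divergence is replaced by the fact that
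an integer vector of norm less than one is zero. The proof works under
a weaker Diophantine condition, which is also necessary.
\end{abstract}
\maketitle

\section{Introduction}

In this note we prove the main theorem of A.~Ghosh's paper \cite{G1}
using only Fubini's theorem and the Borel-Cantelli lemma. We begin with
notation. The supremum norm is written $\|\cdot\|$, and $|\cdot|$ stands
for absolute value or for Lebesgue measure on the affine space in
question. For a row vector $\ve=(x_1,\dots,x_{n-1})$ we put
$\vex=(1,x_1,\dots,x_{n-1})$. A real column
$A=(\al_0,\dots,\al_{n-1})^{t}$ determines the hyperplane
\[
\M=\{(\ve,\vex A)\mid \ve\in\R^{n-1}\}\subset\R^n .
\]

\begin{defn}
For $u>0$, a column $A$ belongs to $\W_u(n,1)$ if for infinitely many
nonzero $q\in\Z$ there is $\p\in\Z^n$ with $\|\p+qA\|<|q|^{-u}$. We put
$\W_n^-(n,1)=\bigcap_{0<u<n}\W_u(n,1)$.
\end{defn}

\begin{defn}
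Given $\psi:\N\to\R$, a point $\mathbf{y}\in\M$ belongs to
$\Le(\M,\psi)$ if for infinitely many nonzero $\q\in\Z^n$ there is
$p\in\Z$ with
\[
|p+\mathbf{y}\cdot\q|<\psi(\|\q\|).
\]
\end{defn}

By the classical Khintchine-Groshev theorem, almost no point of $\R^n$
admits infinitely many such approximations when
\begin{equation}\label{sum}
\sum_{k=1}^{\infty}k^{n-1}\psi(k)<\infty .
\end{equation}
A submanifold is of \emph{Groshev type for convergence} if the same is
true of its own points, in the induced measure, for every
non-increasing $\psi$ satisfying \eqref{sum}. Problem~5 of \cite{BBKM}
asks which affine subspaces have this property. Lines through the
origin had been treated, under a Diophantine condition, by Beresnevich,
Bernik, Dickinson and Dodson \cite{BBDD}. For hyperplanes, Kleinbock
\cite{K} showed that $\Le(\M,\psi)$ is null for all the functions
$\psi(k)=k^{-n-\epsilon}$, $\epsilon>0$, exactly when $A$ lies in no
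$\W_u(n,1)$ with $u>n$. Ghosh then dealt with general $\psi$.

\begin{thm}[\cite{G1}]\label{ghosh}
If $A\notin\W_n^-(n,1)$, then $|\Le(\M,\psi)|=0$ for every
non-increasing $\psi:\N\to\R$ satisfying \eqref{sum}.
\end{thm}

His proof rests on the quantitative non-divergence estimate of
Kleinbock and Margulis \cite{KM}, in the form given in \cite{BKM}. To
apply it, one has to bound from below the covolumes of subgroups of
every rank, moved by a family of $2n\times2n$ matrices. The later
extensions to other affine subspaces \cite{G2}, to effective estimates
\cite{GG} and to inhomogeneous approximation \cite{BGGV} also use
quantitative non-divergence, and we know of no earlier proof of
Theorem~\ref{ghosh} that avoids it. Huang \cite{H} obtains
Khintchine-type theorems for affine subspaces from the large sieve, but
these concern simultaneous approximation.

For $n=1$, Dirichlet's theorem shows that no $A$ satisfies the
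hypothesis of Theorem~\ref{ghosh}. So from now on $n\ge2$. We will work
with the condition that, for some $c>0$,
\begin{equation}\label{dio}
\|\p+qA\|\ge c\,|q|^{-n}\qquad
\text{for all }\p\in\Z^n,\ q\in\Z\setminus\{0\}.
\end{equation}

\begin{thm}\label{main}
If $A$ satisfies \eqref{dio}, then $|\Le(\M,\psi)|=0$ for every
non-increasing $\psi:\N\to\R$ satisfying \eqref{sum}.
\end{thm}

This contains Theorem~\ref{ghosh}. Indeed, if $A\notin\W_n^-(n,1)$,
then $\dist(qA,\Z^n)\ge|q|^{-n}$ for all but finitely many $q\neq0$.
For each exceptional $q$ the distance is still positive, since
otherwise it would vanish at every multiple of $q$. Hence \eqref{dio}
holds.

The next statement, which is not used in the proof of
Theorem~\ref{main}, shows that the condition cannot be relaxed any
further.

\begin{thm}\label{converse}
If \eqref{dio} fails for every $c>0$, then $\Le(\M,\psi)=\M$ for some
positive non-increasing $\psi$ satisfying \eqref{sum}.
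\end{thm}

From \cite{BKM} and \cite{G1} we keep the general plan: group the
integer vectors into dyadic blocks, divide the resulting linear
functions into large and small ones, and handle the large ones by
adding up volumes of strips. The change is in where the division is
made. In \cite{G1} a function is small when its gradient has norm less
than $1$. Here, in the block $Q\le\|\q\|<2Q$, it is small when all its
coefficients are less than $1/(4Q)$ in absolute value. Adding up
volumes still works down to this threshold. Below it the functions are
all proportional, so their strips are nested and only one has to be
measured.

Section~2 reduces Theorem~\ref{main} to two claims, which are
established in Sections~3 and~4. Theorem~\ref{converse} is proved in
Section~5.

\section{Reduction to Borel-Cantelli}

We may assume $\psi>0$, as otherwise $\psi(k)\le0$ for all large $k$
and $\Le(\M,\psi)$ is empty. Fix $R\ge1$ and let $B=[-R,R]^{n-1}$. It
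suffices to show that the set of $\ve\in B$ with
$(\ve,\vex A)\in\Le(\M,\psi)$ is null. The letter $Q$ will run through
$1,2,4,8,\dots$, and constants implied by $\ll$ are independent of $Q$.

For $p\in\Z$ and $\q=(q_1,\dots,q_n)\in\Z^n$ we have
\begin{equation}\label{form}
p+(\ve,\vex A)\cdot\q=\vex\,\vv(p,\q),
\end{equation}
where
\[
\vv(p,\q)=(p,q_1,\dots,q_{n-1})^{t}+q_nA\ \in\ \Z^n+q_nA .
\]
The coordinates of a column $\vv\in\R^n$ are numbered
$v_0,\dots,v_{n-1}$, and to $\vv$ we attach the strip
\[
S(\vv,Q)=\{\ve\in B\mid |\vex\,\vv|<\psi(Q)\}.
\]

\begin{defn}
Let $V(Q)$ be the set of vectors $\vv(p,\q)$ with $p\in\Z$ and
$Q\le\|\q\|<2Q$. Call $\vv\in V(Q)$ \emph{long} if $\|\vv\|\ge1/(4Q)$,
and \emph{short} otherwise. Put
\[
M^{\ge}(Q)=\bigcup_{\vv\ \mathrm{long}}S(\vv,Q),\qquad
M^{<}(Q)=\bigcup_{\vv\ \mathrm{short}}S(\vv,Q).
\]
\end{defn}

\begin{claim}\label{cl1}
For any $A$, we have $|M^{\ge}(Q)|\ll Q^n\psi(Q)$.
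\end{claim}

\begin{claim}\label{cl2}
If $A$ satisfies \eqref{dio}, then $|M^{<}(Q)|\ll Q^n\psi(Q)$.
\end{claim}

These claims imply Theorem~\ref{main}. Indeed, let $\ve\in B$ and
$(\ve,\vex A)\in\Le(\M,\psi)$. By \eqref{form} and the monotonicity of
$\psi$, the point $\ve$ lies in $M^{\ge}(Q)\cup M^{<}(Q)$ for
infinitely many $Q$. Monotonicity also gives, for $Q\ge2$,
\[
Q^n\psi(Q)\le2^n\sum_{Q/2<k\le Q}k^{n-1}\psi(k).
\]
So $\sum_Q Q^n\psi(Q)$ converges by \eqref{sum}, and the Borel-Cantelli
lemma shows that these points $\ve$ form a null set.

\section{Establishing Claim \ref{cl1}}

We need the standard bound for the volume of a strip. It is a form of
the fact that linear functions are $(C,1)$-good in the sense of
\cite{KM}, which is also used in \cite{G1}. We include a proof.

\begin{lemma}\label{strip}
For every nonzero $\vv\in\R^n$,
\[
|S(\vv,Q)|\le 2n|B|\,\frac{\psi(Q)}{\|\vv\|}.
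\]
\end{lemma}

\begin{proof}
Suppose that $|v_i|\ge\|\vv\|/(2nR)$ for some $i\ge1$. Once the other
coordinates of $\ve\in S(\vv,Q)$ are fixed, $x_i$ is confined to an
interval of length $2\psi(Q)/|v_i|\le4nR\,\psi(Q)/\|\vv\|$, and
Fubini's theorem gives the bound. If there is no such $i$, then
$|v_0|=\|\vv\|$ and $|\vex\,\vv|\ge\|\vv\|/2$ throughout $B$. In that
case either the strip is empty, or $\psi(Q)>\|\vv\|/2$ and the asserted
bound exceeds $|B|$.
\end{proof}

\begin{proof}[Proof of Claim \ref{cl1}]
If $\vv\in V(Q)$, then $|v_i|\le2(1+\|A\|)Q$ for $i\ge1$. If moreover
$S(\vv,Q)$ is nonempty, then $|v_0|\le\psi(1)+R\sum_{i\ge1}|v_i|$. So
only vectors with $\|\vv\|\le KQ$ contribute, where $K$ is a positive
integer independent of $Q$.

Fix $q_n$. The set $\Z^n+q_nA$ has at most one point of norm less than
$\frac12$. If this point is long, the reciprocal of its norm is at most
$4Q$. For each integer $k\ge1$, the same set has at most
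$2n(2k+1)^{n-1}$ points with $k-\frac12\le\|\vv\|<k+\frac12$, since a
coordinate attaining the norm has two possible values and every other
coordinate has at most $2k+1$. The sum of $1/\|\vv\|$ over the
contributing long vectors in $\Z^n+q_nA$ is therefore at most
\[
4Q+\sum_{k=1}^{KQ}\frac{2n(2k+1)^{n-1}}{k-\frac12}\ \ll\ Q^{n-1},
\]
because $n\ge2$. There are fewer than $4Q$ values of $q_n$, so
Lemma~\ref{strip} gives $|M^{\ge}(Q)|\ll Q^n\psi(Q)$.
\end{proof}

\section{Establishing Claim \ref{cl2}}

\begin{proof}[Proof of Claim \ref{cl2}]
A short vector $\vv(p,\q)$ has $q_n\ne0$, for otherwise it would be a
nonzero integer vector of norm less than $1$. There is at most one
short vector for each $q_n$, so there are finitely many. If there are
none, we are done. Otherwise let $\vv=\vv(p,\q)$ be one of least norm.
Since $0<|q_n|<2Q$, condition \eqref{dio} gives
\begin{equation}\label{lower}
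\|\vv\|\ge c\,(2Q)^{-n}.
\end{equation}

Let $\vv'=\vv(p',\q')$ be any short vector. In $q_n'\vv-q_n\vv'$ the
multiples of $A$ cancel, so this is an integer vector. But
\[
\|q_n'\vv-q_n\vv'\|<2Q\cdot\frac1{4Q}+2Q\cdot\frac1{4Q}=1,
\]
so it is zero. Thus $\vv'=\lambda\vv$ with $\lambda=q_n'/q_n$, and
$|\lambda|\ge1$ by the choice of $\vv$. It follows that
$S(\vv',Q)\subseteq S(\vv,Q)$. Hence $M^{<}(Q)$ is the single strip
$S(\vv,Q)$, and Lemma~\ref{strip} with \eqref{lower} gives
\[
|M^{<}(Q)|\le 2n|B|\,c^{-1}(2Q)^n\psi(Q).\qedhere
\]
\end{proof}

Theorem~\ref{main}, and with it Theorem~\ref{ghosh}, is now proved.

\medskip
\noindent\emph{Remark.} The cancellation above is the classical reason
why distinct fractions with denominators $q$ and $q'$ are at least
$1/|qq'|$ apart. Its counterpart in the dynamical proof is
\cite[Lemma~4.5]{K}, by which subgroups of rank greater than one
require no condition on $A$.

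\section{Theorem \ref{converse}}

A very good rational approximation to $A$ gives a good approximation at
every point of $\M$. This observation appears in \cite{K}, and for a
given $\psi$ in the remarks following the convergence theorem of
\cite{BGGV}. All we add is a choice of $\psi$ adapted to $A$.

\begin{proof}[Proof of Theorem \ref{converse}]
As \eqref{dio} fails for every $c$, for each $j\ge1$ there are
$m_j\in\N$ and $\vv_j\in\Z^n+m_jA$ with $\|\vv_j\|\le4^{-j}m_j^{-n}$.
We may assume $m_j\to\infty$. This is automatic if $A$ has an
irrational entry, and otherwise we take $\vv_j=0$ and let $m_j$ run
through the multiples of a common denominator.

Write $\vv_j=\vv(p^{(j)},\q^{(j)})$, where the last coordinate of
$\q^{(j)}$ is $m_j$, and let $H_j=\|\q^{(j)}\|$. Then
$m_j\le H_j\le(1+\|A\|)m_j$. Define
\[
\psi(k)=\sum_{j\,:\,H_j\ge k}2^{-j}H_j^{-n}.
\]
This function is positive and non-increasing, and
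\[
\sum_{k=1}^\infty k^{n-1}\psi(k)
=\sum_{j=1}^\infty2^{-j}H_j^{-n}\sum_{k=1}^{H_j}k^{n-1}\le1 .
\]
For any $\ve\in\R^{n-1}$ and all sufficiently large $j$,
\[
|\vex\,\vv_j|\le n\|\vex\|(1+\|A\|)^n\,4^{-j}H_j^{-n}
<2^{-j}H_j^{-n}\le\psi(H_j).
\]
Since $H_j\to\infty$, \eqref{form} shows that
$(\ve,\vex A)\in\Le(\M,\psi)$.
\end{proof}

\section{Conclusion and Open Questions}

By Theorems~\ref{main} and~\ref{converse}, the hyperplane $\M$ is of
Groshev type for convergence if and only if
\[
\inf_{q\ge1}\ q^n\dist(qA,\Z^n)>0 .
\]
For hyperplanes, this is the convergence criterion asked for in
\cite[Problem~5]{BBKM}; see also the discussion in \cite[\S2]{G4}.

It was asked in \cite{G1} whether the hypothesis of Theorem~\ref{ghosh}
is optimal. It is not. Let $\al=[0;a_1,a_2,\dots]$ be the continued
fraction with $a_{k+1}=d_k^{\,n-1}$, where $d_k$ is the denominator of
the $k$-th convergent. Then $d_k^n\le d_{k+1}\le2d_k^n$. The usual
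estimates for convergents give, for $k\ge1$ and $d_k\le q<d_{k+1}$,
\[
\dist(d_k\al,\Z)<\frac1{d_{k+1}}\le\frac1{d_k^n},\qquad
\dist(q\al,\Z)>\frac1{2d_{k+1}}\ge\frac1{4q^n}.
\]
So $A=(\al,0,\dots,0)^t$ lies in $\W_n^-(n,1)$ and satisfies
\eqref{dio}.

We have not touched the divergence case, for which see \cite{G3}. Our
argument also depends on the codimension being one, since the
cancellation in Section~4 needs $q_n$ to be a scalar. For a subspace of
$\R^n$ of higher codimension $A$ has several columns, and one may ask
whether the condition $\inf_{\p,\,\q\ne0}\|\q\|^n\|\p+A\q\|>0$ is still
sufficient.

\begin{thebibliography}{BBKM}

\bibitem[BBDD]{BBDD} V.~Beresnevich, V.~Bernik, H.~Dickinson and
M.~M.~Dodson, \emph{On linear manifolds for which the Khinchin
approximation theorem holds}, Vestsi Nats. Akad. Navuk Belarusi Ser.
Fiz.-Mat. Navuk (2000), 14--17.

\bibitem[BBKM]{BBKM} V.~Beresnevich, V.~Bernik, D.~Kleinbock and
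G.~A.~Margulis, \emph{Metric Diophantine approximation: the
Khintchine-Groshev theorem for non-degenerate manifolds}, Mosc. Math.
J. \textbf{2} (2002), 203--225.

\bibitem[BGGV]{BGGV} V.~Beresnevich, A.~Ganguly, A.~Ghosh and
S.~Velani, \emph{Inhomogeneous dual Diophantine approximation on affine
subspaces}, Int. Math. Res. Not. (2020); arXiv:1711.08559.

\bibitem[BKM]{BKM} V.~Bernik, D.~Kleinbock and G.~A.~Margulis,
\emph{Khintchine-type theorems on manifolds: the convergence case for
standard and multiplicative versions}, Int. Math. Res. Not. (2001),
no.~9, 453--486.

\bibitem[GG]{GG} A.~Ganguly and A.~Ghosh, \emph{Quantitative
Diophantine approximation on affine subspaces}, arXiv:1610.02157.

\bibitem[G1]{G1} A.~Ghosh, \emph{A Khintchine-type theorem for
hyperplanes}, J. London Math. Soc. (2) \textbf{72} (2005), 293--304.

\bibitem[G2]{G2} A.~Ghosh, \emph{Diophantine approximation and the
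Khintchine-Groshev theorem}, Monatsh. Math. \textbf{163} (2011),
281--299.

\bibitem[G3]{G3} A.~Ghosh, \emph{A Khintchine-Groshev theorem for
affine hyperplanes}, Int. J. Number Theory \textbf{7} (2011),
1045--1064.

\bibitem[G4]{G4} A.~Ghosh, \emph{Diophantine approximation on subspaces
of $\R^n$ and dynamics on homogeneous spaces}, arXiv:1606.02399.

\bibitem[H]{H} J.-J.~Huang, \emph{Extremal affine subspaces and
Khintchine-Jarn\'{\i}k type theorems}, arXiv:2208.04255.

\bibitem[K]{K} D.~Kleinbock, \emph{Extremal subspaces and their
submanifolds}, Geom. Funct. Anal. \textbf{13} (2003), 437--466.

\bibitem[KM]{KM} D.~Kleinbock and G.~A.~Margulis, \emph{Flows on
homogeneous spaces and Diophantine approximation on manifolds}, Ann. of
Math. (2) \textbf{148} (1998), 339--360.

\end{thebibliography}
\end{document}
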